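# Sharp, dimension-free stability of the Clifford torus in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi and Zhou proved that a surface of positive genus in $S^3$ with Willmore energy at most $2\pi^2+\delta^2$ is $C\delta$-close to a Möbius image of the Clifford torus. We prove this for tori in every sphere $S^n$, with constants independent of $n$. We determine the optimal leading constants for the second derivatives and for the conformal class. We also remove the unit density hypothesis for varifolds.

## 1. Introduction

Let $T=(\mathbb R/2\pi\mathbb Z)^2$, and let
$$f_0(\theta,\varphi)=\tfrac1{\sqrt2}(e^{i\theta},e^{i\varphi})\in\mathbb C^2=\mathbb R^4\subset\mathbb R^{n+1}$$
be the Clifford torus. A *conformal torus* in $S^n$ is a map $f\in W^{2,2}(T,\mathbb R^{n+1})$ with $|f|=1$ and
$$f^*g_{S^n}=e^{2u}(a\,d\theta^2+2b\,d\theta\,d\varphi+c\,d\varphi^2),\qquad u\in L^\infty,$$
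where $a,b,c$ are constants with $ac-b^2=\frac14$. Every smoothly immersed torus has such a parametrization. The Willmore energy $\mathcal W(f)=\int(1+\frac14|H|^2)\,d\mu$ is Möbius invariant.

### Previous results

- Marques and Neves [MN] proved $\mathcal W\ge2\pi^2$ for surfaces of positive genus in $S^3$.
- Bi and Zhou [BZ2, Theorem 1.2] considered integral varifolds in $S^3$ with unit density, support of positive genus, and $\mathcal W\le2\pi^2+\delta^2$ with $\delta$ small. They showed that a Möbius image is parametrized by a conformal torus with
$$\|f-f_0\|_{W^{2,2}}+\|u\|_{L^\infty}+|a-\tfrac12|+|b|+|c-\tfrac12|\le C\delta. \tag{1.1}$$
Their proof uses compactness and the Marques–Neves canonical family, which requires codimension one.
- Ni and Wang [NW] recently proved $\mathcal W\ge2\pi^2$ for smooth tori in every $S^n$, with equality only for Möbius images of $f_0$. Their theorem is not quantitative.
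- Ndiaye and Schätzle [NS] showed that the product tori $S^1(r_1)\times S^1(r_2)$ near $f_0$ minimize $\mathcal W$ in their conformal classes. Their neighbourhood depends on $n$. Heller and Ndiaye [HN] studied nearby non-rectangular classes in $S^3$.

To my knowledge, (1.1) is the best stability estimate available, and none was known for $n\ge4$.

### New results

**Theorem 1.** There are absolute constants $\delta_0,C>0$ with the following property. Let $n\ge3$, and let $f$ be a conformal torus in $S^n$ with $\mathcal W(f)\le2\pi^2+\delta^2$, where $0\le\delta\le\delta_0$. After a Möbius transformation of $S^n$ and a linear automorphism of $T$:

1. $\|f-f_0\|_{W^{2,2}}+\|u\|_{L^\infty}+\|\nabla u\|_{L^2}\le C\delta$.
2. $\displaystyle\int_T|D^2(f-f_0)|^2\,d\theta\,d\varphi\le\tfrac92\,\delta^2+C\delta^3$.
3. $a+c\le\mathcal W(f)/2\pi^2$, with equality exactly for product tori.
4. $(a-c)^2+c_n|b|\le\delta^2/\pi^2+C\delta^3$, where $c_3=20$ and $c_n=4$ for $n\ge4$.

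For each $n\ge 3$, the constants $\frac92$ and $1/\pi^2$ cannot be decreased, and $c_n$ cannot be increased.

Since $(a+c)^2=1+(a-c)^2+4b^2$, this contains (1.1). The sharp constants strengthen (1.1) even when $n=3$.

In the rectangular class of side ratio $K$, every lattice basis gives $a+c\ge\frac12(K+K^{-1})$. The product torus in this class has energy $\pi^2(K+K^{-1})$. So (3) also gives the theorem of [NS] on a neighbourhood independent of $n$.

**Theorem 2.** Let $V$ be an integral 2-varifold in $S^n$ with square-integrable generalized mean curvature and $\mathcal W(V)\le2\pi^2+\delta^2$, where $\delta\le\delta_0$. Suppose that its support is homeomorphic to a torus. If $n=3$, any closed connected surface of positive genus is allowed. Then $V$ has density one at every point of its support. Moreover, a Möbius image of $V$ is parametrized homeomorphically by a conformal torus satisfying (1)–(4).

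The density statement does not follow from the Li–Yau bound alone. Since $2\pi^2>6\pi$, that bound allows triple junctions.

**Corollary 3.** For smoothly immersed tori in $S^n$ with $\mathcal W=2\pi^2+\delta^2\le8\pi-\varepsilon$, estimate (1.1) holds after normalization with $C=C(n,\varepsilon)$. This fails for $\varepsilon=0$.

### Method

The proof of Theorem 1 uses neither min-max theory nor a compactness theorem for surfaces.

Section 3 builds on the centre curve of Ni and Wang. Inequalities (2.5) and (3.1) are theirs, as are the ideas of using the second Fourier coefficient and the spherical exponential map. We reprove everything we need. The new ingredient there is a Möbius normalization that makes the curve antiperiodic. It gives a short, explicit bound on the conformal class.

Section 4 passes from the conformal class to $W^{2,2}$ through the Gauss map. Section 5 expands $\mathcal W$ to second order without assuming that $f$ is $C^1$-close to $f_0$. The lack of such closeness is the obstacle to a direct expansion noted in [BZ2].

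## 2. Preliminaries

We write $\langle\cdot\rangle$ for the mean value and $\|g\|=\langle|g|^2\rangle^{1/2}$. The Fourier coefficients of a function $g$ on $T$ are $g_k$, $k\in\mathbb Z^2$. The operators $\nabla,\Delta$ refer to $d\theta^2+d\varphi^2$.

Constants $C$ and $O(\cdot)$ are absolute. In particular, $\|g\|_{L^\infty}+\|\nabla g\|_{L^4}\le C\|g\|_{W^{2,2}}$ holds for vector-valued $g$ with a constant independent of the dimension, by summing over components.

For a conformal torus put
$$s=a+c,\quad\alpha=a-c,\quad\beta=2b,\quad G=\begin{pmatrix}s+\alpha&\beta\\ \beta&s-\alpha\end{pmatrix},\quad p=G_{11}.$$
Then $\det G=1$, that is, $s^2=1+\alpha^2+\beta^2$. The fields
$$\partial_1=p^{-1/2}\partial_\theta,\qquad\partial_2=p^{1/2}\partial_\varphi-\beta p^{-1/2}\partial_\theta$$
are $G$-orthonormal. Set
$$L=\partial_1^2+\partial_2^2=(s-\alpha)\partial_\theta^2-2\beta\,\partial_\theta\partial_\varphi+(s+\alpha)\partial_\varphi^2,$$
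$$E=e^{2u},\qquad A=\langle E\rangle,\qquad N=Lf+Ef,\qquad w=\mathcal W(f)/2\pi^2.$$
The induced metric is $\frac E2G$, and $N$ is orthogonal to $f,f_\theta,f_\varphi$. We have
$$w=\langle|Lf|^2/E\rangle=A+\langle|N|^2/E\rangle, \tag{2.1}$$
$$\|f_\theta\|^2=\tfrac12(s+\alpha)A,\qquad\|f_\varphi\|^2=\tfrac12(s-\alpha)A,\qquad\langle f_\theta\cdot f_\varphi\rangle=\tfrac12\beta A. \tag{2.2}$$

**The Gauss map.** Let $\ell=\sqrt{E/2}$, $e_i=\partial_if/\ell$ and $\gamma=e_1\wedge e_2$. These functions, and $u$, lie in $W^{1,2}\cap L^\infty$. Let $B_{ij}=B_{ji}$ be the part of $\partial_je_i$ normal to the surface in $\mathbb R^{n+1}$.

Conformality gives $e_1\cdot\partial_1e_2=\partial_2u$ and $e_1\cdot\partial_2e_2=-\partial_1u$. With $\{g,g'\}=g_\theta\cdot g'_\varphi-g_\varphi\cdot g'_\theta$, it follows that
$$-Lu=\{e_1,e_2\}=B_{11}\cdot B_{22}-|B_{12}|^2=:\kappa \tag{2.3}$$
in distributions. In particular $\langle\kappa\rangle=0$.

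We also have $\partial_j\gamma=B_{1j}\wedge e_2+e_1\wedge B_{2j}$ and $B_{11}+B_{22}=Lf/\ell$. Therefore
$$\|\partial_1\gamma\|^2+\|\partial_2\gamma\|^2=2w=\|B_{11}-B_{22}\|^2+4\|B_{12}\|^2. \tag{2.4}$$
Since $B_{11}-B_{22}$ is orthogonal to $f$,
$$\|\partial_1\gamma\|^2-\|\partial_2\gamma\|^2=\langle(B_{11}-B_{22})\cdot N/\ell\rangle\le2\sqrt{w(w-A)}.$$
Hence
$$\|\partial_1\gamma\|^2\le w+\sqrt{w(w-A)}. \tag{2.5}$$

We use two standard tools.

**Balancing** [He, DE]. For $|o|<1$, consider the Möbius transformation
$$\Phi_o(x)=(1-|o|^2)\frac{x-o}{|x-o|^2}-o.$$
For every atomless probability measure $\mu$ on $S^n$ there is a unique $o$ with $\int\Phi_o\,d\mu=0$. It depends continuously on $\mu$ in the weak topology. Indeed, $o$ minimizes the proper, strictly geodesically convex function $\int\log\frac{|x-o|^2}{1-|o|^2}\,d\mu(x)$ on the hyperbolic ball.

**Wente's inequality** [Wen, T]. If $-Lv=\{g,g'\}$ on $T$ with $g,g'\in W^{1,2}$, then
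$$\operatorname{osc}v\le C\|\nabla g\|\,\|\nabla g'\|,$$
uniformly for $G$ near the identity. The vector-valued case follows from the scalar case by Cauchy–Schwarz, with the same constant.

## 3. An explicit bound on the conformal class

**Proposition 3.1.** Let $f$ be a conformal torus in any $S^n$. Suppose $w\le\bar w:=\sqrt{1+\omega^2}$, where $\omega\ge0$ and $\omega^2\le0.003$. Then
$$p\ge\frac{1-\sqrt{17}\,\omega}{\bar w}.$$

Call a Lipschitz curve $U$ from $\mathbb R$ to the open unit ball *antiperiodic* if $U(\varphi+\pi)=-U(\varphi)$. For such a curve put $r=\sqrt{1-|U|^2}$ and
$$\tau=\langle r^2\rangle,\qquad P=\langle|U'|^2+r'^2\rangle,\qquad I=\langle|U'|^2/r^2\rangle.$$

**Lemma 3.2.** After a Möbius transformation of $f$, there is an antiperiodic curve with
$$\tau\le\frac{pA}2,\qquad P\le\frac A{2p},\qquad I\le\frac{w+\sqrt{w(w-A)}}p.$$

*Proof.* The map $\varphi\mapsto f_\theta(\cdot,\varphi)$ is continuous into $L^2(d\theta)$. Hence $|f_\theta|$ has a positive lower bound almost everywhere on every circle $\varphi=\text{const}$. In particular, the image under $f$ of the measure $d\theta$ on such a circle has no atoms.

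For each $\varphi_0$, balance the image of $d\theta$ on the union of the two circles $\varphi=\varphi_0$ and $\varphi=\varphi_0+\pi$. For the transformed torus, take the area over $[\varphi_0,\varphi_0+\pi]$ minus the area over $[\varphi_0+\pi,\varphi_0+2\pi]$. This difference is continuous in $\varphi_0$, and it changes sign under $\varphi_0\mapsto\varphi_0+\pi$. Fix a zero and the corresponding normalization.

Now $E$ has mean $A$ on both halves. Let $J$ be the $\varphi$-interval of a half on which the mean of $|\partial_1\gamma|^2$ is at most $\|\partial_1\gamma\|^2$.

Write $[\cdot]$ for the mean in $\theta$, and put $U=[f]$. Then $r^2=[|f-U|^2]>0$, and $U$ takes opposite values at the ends of $J$. We claim that, for almost every $\varphi$,
$$r^2\le\frac p2[E],\qquad|U'|^2+r'^2\le\frac{[E]}{2p},\qquad\frac{|U'|^2}{r^2}\le\frac{[|\partial_1\gamma|^2]}p. \tag{3.1}$$

The first inequality is Wirtinger's.

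For the second, let $Y=p^{-1/2}\partial_2f=f_\varphi-(\beta/p)f_\theta$. Then $U'=[Y]$ and $rr'=[(f-U)\cdot(Y-U')]$. So $r'^2\le[|Y|^2]-|U'|^2$, and $|Y|^2=E/(2p)$.

For the third, let $X$ be a constant unit vector. Since $\partial_2f\cdot X=\gamma\cdot(\partial_1f\wedge X)$, integration by parts in $\theta$ gives
$$\sqrt p\;U'\cdot X=-[\partial_1\gamma\cdot((f-U)\wedge X)]\le r\,[|\partial_1\gamma|^2]^{1/2}.$$

Finally, average (3.1) over $J$, use (2.5), and extend $U|_J$ antiperiodically. ∎

**Lemma 3.3.** For an antiperiodic curve put $D=\tau I$ and $Q=\tau P$. Let $\lambda=4/\pi^2$. Then $Q\ge\tau(1-\tau)$, and the following hold.

(a) If $\tau\le\frac15$, there is $t\in(0,\frac34]$ with $t\big((1-t)D+tQ\big)\ge\lambda(1-\lambda)$.

(b) If $\tau\ge\frac15$, then $\max(D,\frac12)\ge1-\tau-\frac52\big(Q-\tau(1-\tau)\big)$.

*Proof.* The curve $U$ has only odd frequencies, and $r$ has only even ones. For $j\ge0$, let $n_j$ be the normalized $L^2$ norm of the real harmonic of frequency $j$, taken from $U$ for odd $j$ and from $r$ for even $j$. Put
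$$S=\sum_{j\ge3\text{ odd}}n_j^2,\qquad S'=\sum_{j\ge2\text{ even}}n_j^2.$$
Parseval's identity gives
$$P-(1-\tau)\ge8S+4S'\ge0. \tag{3.2}$$
This proves the first assertion.

(a) Let $\rho=|U|$ and $R=\max\rho$. Then $R^2\ge1-\tau\ge\frac45$, so $t:=(1-\lambda)/R^2\le\frac34$. Consider the curve on the unit sphere
$$\Psi=\Big(\frac U\rho\sin\frac{\pi\rho}{2R},\ \cos\frac{\pi\rho}{2R}\Big).$$
If $\rho(\varphi_*)=R$, then $\Psi(\varphi_*+\pi)=-\Psi(\varphi_*)$. Hence $\langle|\Psi'|\rangle\ge1$.

The function $(\sin x/x)^2=\prod_{j\ge1}(1-x^2/(j\pi)^2)^2$ is convex in $x^2\in[0,\pi^2/4]$, because it is a product of nonnegative decreasing convex functions. It therefore lies below its chord. At $x=\pi\rho/(2R)$ this says $(\sin x/x)^2\le1-t\rho^2$. Consequently
$$\lambda R^2|\Psi'|^2\le\rho'^2+(1-t\rho^2)(|U'|^2-\rho'^2)=(1-t)|U'|^2+t\,r^2(|U'|^2+r'^2).$$
By Cauchy–Schwarz, $1\le\tau\langle|\Psi'|^2/r^2\rangle$. Thus $\lambda R^2\le(1-t)D+tQ$. Multiplying by $t$ gives (a).

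(b) After a shift of $\varphi$, the first harmonic of $U$ is
$$(\sigma+d)X_1\cos\varphi+(\sigma-d)X_2\sin\varphi,$$
with $X_1,X_2$ orthonormal and $\sigma\ge d\ge0$. Then $\sigma^2+d^2=1-\tau-S$, and
$$\sigma=\langle U'\cdot(-X_1\sin\varphi+X_2\cos\varphi)\rangle\le\langle|U'|\rangle\le\sqrt D.$$

Expand the identity $\langle(|U|^2+r^2)\cos2\varphi\rangle=0$ in harmonics. The square of the first harmonic contributes $\sigma d$. The pair $(j,j+2)$ contributes at most $n_jn_{j+2}$ in absolute value for $j\ge1$, and at most $\sqrt2\,n_0n_2$ for $j=0$. Nothing else contributes. By Cauchy–Schwarz,
$$\sigma d\le\sqrt{(1-\tau)S}+\sqrt{2\tau S'}.$$
Using $(x+y)^2\le\frac53x^2+\frac52y^2$ and $\tau\ge\frac15$, we get
$$S+2\sigma^2d^2\le\big(1+\tfrac{10}3(1-\tau)\big)S+10\tau S'\le\tfrac52\tau(8S+4S').$$
By (3.2), therefore,
$$(1-2d^2)\sigma^2+2d^2\cdot\tfrac12=1-\tau-S-2\sigma^2d^2\ge1-\tau-\tfrac52\big(Q-\tau(1-\tau)\big).$$
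Since $2d^2\le1$, the left side is a convex combination of $\sigma^2\le D$ and $\frac12$. ∎

*Proof of Proposition 3.1.* Möbius transformations change neither $p$ nor $w$. Take the curve of Lemma 3.2, and put $\zeta=\sqrt{\bar w^2-A^2}$. Since $A\le\bar w$,
$$A\bar w\le\bar w^2-\tfrac12\zeta^2,\qquad A\sqrt{\bar w(\bar w-A)}\le\bar w\zeta/\sqrt2.$$
Lemma 3.2 now gives
$$2D\le\bar w^2-\tfrac12\zeta^2+\bar w\zeta/\sqrt2,\qquad4Q\le\bar w^2-\zeta^2. \tag{3.3}$$

Suppose $\tau\le\frac15$, and take $t$ from Lemma 3.3(a). By (3.3),
$$(1-t)D+tQ\le\frac{2-t}4\bar w^2+\frac{(1-t)\bar w\zeta}{2\sqrt2}-\frac{\zeta^2}4\le\frac{5-4t+t^2}8\,\bar w^2.$$
The function $t(5-4t+t^2)/8$ increases on $[0,1]$ and equals $\frac{123}{512}$ at $t=\frac34$. Since $0.405<\lambda<\frac12$, we obtain
$$0.24097<\lambda(1-\lambda)\le\tfrac{123}{512}\cdot1.003<0.24096,$$
a contradiction.

So $x:=1-2\tau\le\frac35$. Lemma 3.3 and (3.3) give
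$$0\le4\big(Q-\tau(1-\tau)\big)\le\omega^2+x^2-\zeta^2.$$
Since $\bar w\ge1$, we also have $2\max(D,\frac12)\le\bar w^2+\bar w\zeta/\sqrt2$. Lemma 3.3(b) then gives
$$x\le\omega^2+\bar w\zeta/\sqrt2+\tfrac54(\omega^2+x^2-\zeta^2).$$
If $x>0$, replace $\frac54$ by $\frac3{4x}\ge\frac54$ and maximize over $\zeta$. This yields
$$x\le\omega^2+\frac{3\omega^2}{4x}+\frac{3x}4+\frac{(1+\omega^2)x}6.$$
Hence $x^2\le(9+12x+2x^2)\omega^2\le17\omega^2$. In all cases $2\tau\ge1-\sqrt{17}\,\omega$. Finally, $2\tau\le pA\le p\bar w$. ∎

## 4. Proof of Theorem 1, parts (1) and (3)

We decrease the absolute constant $\delta_0$ as needed.

**Step 1: the conformal class.** Choose a reduced lattice basis, so that $2|\beta|\le p\le G_{22}$. Now balance $f$ in the usual way, so that $\langle f\rangle=0$. As in [LY, MR], consider
$$\xi:=\|\nabla f\|^2-1=\sum_{k\ne0}(|k|^2-1)|f_k|^2\ge0.$$
For $k\ne0$ we have $|k_1k_2|\le|k|^2-1$. So (2.2) gives
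$$sA=1+\xi,\qquad\tfrac12|\beta|A\le\xi. \tag{4.1}$$
Thus $2s-|\beta|\ge2/A\ge2/w$. Also $2s-2=((1-p)^2+\beta^2)/p$ and $\beta^2/p\le|\beta|/2$. Hence
$$\tfrac12|\beta|\le(1-p)^2/p+2(1-1/w). \tag{4.2}$$

Reducedness gives $4\beta^2\le p^2\le1+\beta^2$, so $|\beta|<1$. If $p\ge1$, then $p-1\le\beta^2/2$, and (4.2) yields $|\beta|\le8(1-1/w)$.

If $w<1$, Proposition 3.1 with $\omega=0$ gives $p\ge1$, which contradicts the last inequality. So $w\ge1$, and we may assume $\mathcal W(f)=2\pi^2+\delta^2$.

If $p<1$, Proposition 3.1 gives $1-p\le C\delta$, and (4.2) gives $|\beta|\le C\delta^2$. In both cases, using (4.1) and $1/s\le A\le w$,
$$|\alpha|\le C\delta,\qquad|\beta|+(s-1)+\xi+|A-1|+(w-A)\le C\delta^2. \tag{4.3}$$

**Step 2: closeness in $W^{1,2}$.** Define
$$r_1^2=\frac{s+\alpha}{2s},\qquad r_2^2=\frac{s-\alpha}{2s},\qquad f_*=(r_1e^{i\theta},r_2e^{i\varphi})=M_*f_0,$$
where $M_*$ is a positive diagonal $4\times4$ matrix.

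The part of $f$ with $|k|=1$ is $Mf_0$ for a linear map $M:\mathbb R^4\to\mathbb R^{n+1}$. By the definition of $\xi$, we have $\|f-Mf_0\|_{W^{1,2}}\le C\sqrt\xi$.

Put $Z=M^{\mathsf T}M-M_*^2$. From $|f|=|f_*|=1$ and $\|f_\theta\|^2=r_1^2(1+\xi)$ we get
$$\langle|f_0\cdot Zf_0|\rangle\le C\sqrt\xi,\qquad|\langle f_{0\theta}\cdot Zf_{0\theta}\rangle|\le C\xi.$$
The sum of the two left sides is a norm on symmetric $4\times4$ matrices. Indeed, the first vanishes only on multiples of $\operatorname{diag}(1,1,-1,-1)$, and the second does not vanish on that matrix. Hence $|Z|\le C\sqrt\xi$.

By polar decomposition, after an orthogonal transformation of $\mathbb R^{n+1}$ we may assume that $M=(M^{\mathsf T}M)^{1/2}$ maps into $\mathbb R^4$. Then $M=M_*+O(\sqrt\xi)$. With $h=f-f_0$, we obtain
$$\|f-f_*\|_{W^{1,2}}\le C\sqrt\xi,\qquad\|h\|_{W^{1,2}}\le C\delta, \tag{4.4}$$
$$\langle h\rangle=0,\qquad\langle h\otimes f_0\rangle\text{ is symmetric}. \tag{4.5}$$

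**Step 3: proof of (3).** Let $g=f-f_*$ and $\nu_*=(-r_2e^{i\theta},r_1e^{i\varphi})$.

Expanding $\|f_\theta\|^2=r_1^2(1+\xi)$ and using (4.4) gives $\langle g\cdot(e^{i\theta},0)\rangle=O(\xi)$. Likewise $\langle g\cdot(0,e^{i\varphi})\rangle=O(\xi)$. Therefore
$$\langle f\cdot L\nu_*\rangle=-2\alpha r_1r_2+O(\xi),\qquad\langle g\cdot\nu_*\rangle=O(\xi).$$
Moreover, $sE=|\nabla f|^2=1+O(|\nabla g|+|\nabla g|^2)$, $f\cdot\nu_*=g\cdot\nu_*$ and $|g|\le2$. So $\langle Ef\cdot\nu_*\rangle=O(\xi)$, and
$$\langle N\cdot\nu_*\rangle=-2\alpha r_1r_2+O(\xi).$$
Note that $4r_1^2r_2^2=(1+\beta^2)/s^2\ge s^{-2}$. By (2.1), Cauchy–Schwarz, (4.1) and (4.3),
$$w\ge A+\frac{\langle N\cdot\nu_*\rangle^2}A\ge\frac{1+\alpha^2}s+(1-C\delta)\xi=s-\frac{\beta^2}s+(1-C\delta)\xi\ge s+\frac\xi2.$$
The last step uses $\beta^2\le C\delta^2\xi$. Equality $w=s$ forces $\xi=0$, and hence $f=f_*$. Conversely, product tori have $|Lf|=1$ and $E=1/s$, so $w=s$.

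**Step 4: the Gauss map.** A superscript $0$ denotes the quantities of Section 2 for $f_0$. The coefficients of $\partial_1-\partial_\theta$ and $\partial_2-\partial_\varphi$ are $O(\delta)$. The elementary inequality $\big|\frac X{|X|}-\frac Y{|Y|}\big|\le\frac{2|X-Y|}{|Y|}$ and (4.4) give
$$\|e_i-e_i^0\|+\|\gamma-\gamma^0\|\le C\delta.$$
Since $\gamma^0_{\theta\theta}=\gamma^0_{\varphi\varphi}=-\gamma^0$, the terms in $\alpha$ cancel in $L\gamma^0$. By (4.3), $L\gamma^0=-2\gamma^0+O(\delta^2)$. Using (2.4) and $|\gamma|=|\gamma^0|=1$, we find
$$\begin{aligned}\sum_j\|\partial_j(\gamma-\gamma^0)\|^2&=2w+2\langle\gamma\cdot L\gamma^0\rangle-\langle\gamma^0\cdot L\gamma^0\rangle\\&=2(w-1)+2\|\gamma-\gamma^0\|^2+O(\delta^2)\le C\delta^2.\end{aligned}$$
The contractions of $\partial_j\gamma$ with $e_1$ and $e_2$ are $B_{2j}$ and $-B_{1j}$. Hence $\|B_{ij}-B_{ij}^0\|\le C\delta$. Since $\kappa^0=0$, this gives
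$$\langle|\kappa|\rangle\le C\delta. \tag{4.6}$$

**Step 5: the conformal factor.** We use an absorption argument in the spirit of [LLT].

The tangential part of $\partial_je_i$ is $O(|\nabla u|)$, and it vanishes for $f_0$. So Step 4 gives
$$\|\nabla(e_i-e_i^0)\|\le C(\delta+\|\nabla u\|).$$
By (2.3), $-Lu=\{e_1-e_1^0,e_2\}+\{e_1^0,e_2-e_2^0\}$. Wente's inequality yields
$$\operatorname{osc}u\le C\big(\delta+\|\nabla u\|+\|\nabla u\|^2\big).$$
Testing (2.3) with $u-\langle u\rangle\in W^{1,2}\cap L^\infty$ and using (4.6) gives
$$\|\nabla u\|^2\le C\delta\operatorname{osc}u.$$
Since $\operatorname{osc}u$ is finite and $\delta$ is small, these two inequalities imply $\operatorname{osc}u+\|\nabla u\|\le C\delta$. As $\langle e^{2u}\rangle=1+O(\delta^2)$, we get $\|u\|_{L^\infty}\le C\delta$.

**Step 6: second derivatives.** We now have $\|N\|^2\le\|E\|_{L^\infty}(w-A)\le C\delta^2$. Since $\Delta f_0=-f_0$,
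$$Lh=N-(E-1)f-h-(L-\Delta)f_0. \tag{4.7}$$
The right side is $O(\delta)$ in $L^2$. Parseval's identity gives $\|h\|_{W^{2,2}}\le C\delta$. This proves (1). ∎

## 5. The sharp constants

### A second-order expansion

Let $\nu=\frac1{\sqrt2}(-e^{i\theta},e^{i\varphi})$, so that $\nu_\theta=-f_{0\theta}$ and $\nu_\varphi=f_{0\varphi}$. Extending the decomposition of [BZ2], write
$$h=f-f_0=v_1f_{0\theta}+v_2f_{0\varphi}+z\nu+\chi f_0+y,\qquad y\perp\mathbb R^4.$$
Let $N^\top$ be the projection of $N$ onto the span of $f_{0\theta},f_{0\varphi}$, and put $\vartheta=\|N^\top\|^2$. Without $C^1$-closeness we cannot treat $\vartheta$ as an error term, so we keep it. Throughout, $m=|k|^2$.

**Lemma 5.1.** Let $f$ be any conformal torus for which $\eta:=\|h\|_{W^{2,2}}+\|u\|_{L^\infty}$ is small. Up to errors $O(\eta^3)$,
$$w-1=\vartheta+\sum_k(m-1)(m-2)|z_k|^2+\sum_km(m-1)|y_k|^2, \tag{5.1}$$
$$\begin{aligned}\|\Delta h\|^2={}&\vartheta+z_0^2+\tfrac12\big(\langle v_1\rangle^2+\langle v_2\rangle^2\big)+\sum_km^2|y_k|^2\\&+\sum_{k\ne0}\Big((m-1)^2+\frac2m+\frac{4(k_1^2-k_2^2)^2}{m^2}\Big)|z_k|^2,\end{aligned} \tag{5.2}$$
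$$\alpha^2=4z_0^2,\qquad\beta=2\sum_{k\ne0}k_1k_2\Big(\big(1-\tfrac2m\big)|z_k|^2+|y_k|^2\Big). \tag{5.3}$$

The sums in (5.1) form the classical second variation [Wei].

*Proof.* Write $X\approx Y$ if $\|X-Y\|\le C\eta^2$, and let $q=E-1$.

Since $|f|=1$, we have $\chi=-|h|^2/2$, which is $O(\eta^2)$ in $L^\infty\cap W^{1,2}$. By (2.2), $\alpha=O(\eta)$ and
$$\tfrac12\beta A=\langle h_\theta\cdot h_\varphi\rangle=O(\eta^2).$$
Hence $s=1+\alpha^2/2+O(\eta^4)$.

*The tangential part.* Because $|\nabla h|^2\approx0$, conformality reads
$$\begin{gathered}\tfrac12(q+\alpha)\approx2f_{0\theta}\cdot h_\theta\approx v_{1\theta}-z,\qquad\tfrac12(q-\alpha)\approx2f_{0\varphi}\cdot h_\varphi\approx v_{2\varphi}+z,\\ v_{1\varphi}+v_{2\theta}\approx0.\end{gathered} \tag{5.4}$$
Taking means gives $\alpha\approx-2z_0$ and $q_0\approx0$. For $k\ne0$, solving (5.4) gives
$$(v_1)_k=-\frac{2ik_1}mz_k,\qquad(v_2)_k=\frac{2ik_2}mz_k,\qquad q_k=\frac{2(k_1^2-k_2^2)}mz_k. \tag{5.5}$$
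The errors are $O(\eta^2)$, in $W^{1,2}$ for $v_1,v_2$ and in $L^2$ for $q$.

*The components of $N$.* Since $(L-\Delta)f_0\approx-\alpha\nu$, the identity (4.7) becomes
$$\Delta h\approx N-h-qf_0+\alpha\nu. \tag{5.6}$$
Differentiating $z=h\cdot\nu$ twice and using (5.4) gives $\Delta h\cdot\nu\approx\Delta z+z+\alpha$. Hence $N\cdot\nu\approx(\Delta+2)z$. By (5.6), the part of $N$ orthogonal to $\mathbb R^4$ is $\approx(\Delta+1)y$.

Since $N$ is orthogonal to $f,f_\theta,f_\varphi$, we also have
$$N\cdot f_0=-N\cdot h\approx0,\qquad|N^\top|\le C|N||\nabla h|. \tag{5.7}$$
In particular, $\langle N^\top\cdot h\rangle=O(\eta^3)$.

*The three formulas.* All remaining equalities of integrals hold up to $O(\eta^3)$. By (2.2) and (5.6),
$$sA-1=-\langle h\cdot(\Delta h+h)\rangle=-\langle z(\Delta+2)z\rangle-\langle y\cdot(\Delta+1)y\rangle+\tfrac12\alpha^2.$$
Dividing by $s$ cancels the last term. By (2.1),
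$$w=A+\vartheta+\|(\Delta+2)z\|^2+\|(\Delta+1)y\|^2.$$
Together these give (5.1).

Taking the components of (5.6) gives
$$\|\Delta h\|^2=\vartheta+\tfrac12(\|v_1\|^2+\|v_2\|^2)+\|q\|^2+\|(\Delta+1)z+\alpha\|^2+\|\Delta y\|^2.$$
Inserting (5.5) and $\alpha\approx-2z_0$ gives (5.2).

The two complex components of $h$ in $\mathbb C^2$ are
$$h^{(1)}=\tfrac1{\sqrt2}(iv_1-z+\chi)e^{i\theta},\qquad h^{(2)}=\tfrac1{\sqrt2}(iv_2+z+\chi)e^{i\varphi}. \tag{5.8}$$
By (5.5), their contribution to $\langle h_\theta\cdot h_\varphi\rangle$ is
$$\frac12\sum_{k\ne0}\Big(\big(1-\tfrac{2k_1}m\big)^2(k_1+1)k_2+\big(1-\tfrac{2k_2}m\big)^2k_1(k_2+1)\Big)|z_k|^2.$$
Averaging over $\pm k$ turns this into $\sum_{k\neq0}k_1k_2(1-\frac2m)|z_k|^2$. Adding the contribution of $y$ proves (5.3). ∎

### Proof of (2) and (4)

By (1), Lemma 5.1 applies with $\eta\le C\delta$. The normalization (4.5) gives $\langle v_1\rangle=\langle v_2\rangle=0$, and $y_k=0$ for $m\le1$. It also gives
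$$\langle h^{(1)}\rangle=\langle h^{(2)}\rangle=0,\qquad\langle h^{(1)}e^{i\varphi}\rangle=\langle e^{i\theta}h^{(2)}\rangle,\qquad\langle h^{(1)}e^{-i\varphi}\rangle=\langle e^{i\theta}\overline{h^{(2)}}\rangle.$$
By (5.5) and (5.8), these identities say that $3z_{(-1,0)}$, $3z_{(0,-1)}$, $4z_{(-1,-1)}$ and $4z_{(-1,1)}$ are $O(\delta^2)$. Since $z$ is real, all its modes with $m=1,2$ are negligible.

For the remaining nonzero modes,
$$(m-1)^2+\tfrac2m+4\le\tfrac94(m-1)(m-2)\quad(m\ge4),\qquad m^2\le2m(m-1)\quad(m\ge2).$$
Since $\vartheta\ge0$, comparing (5.1) with (5.2) gives
$$\|\Delta h\|^2\le\tfrac94(w-1)+C\delta^3.$$
As $\int_T|D^2h|^2=4\pi^2\|\Delta h\|^2$ and $w-1=\delta^2/2\pi^2$, this is (2).

Next, for every $k\ne0$,
$$10|k_1k_2|\,\big|1-\tfrac2m\big|\le(m-1)(m-2),\qquad2|k_1k_2|\le m(m-1). \tag{5.9}$$
In the first inequality the left side vanishes for $m\le4$, and equality holds for $m=5$. For $m\ge8$ it follows from $2|k_1k_2|\le m$. The second inequality is immediate, with equality for $m=2$.

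When $n=3$ we have $y=0$. So (5.1), (5.3) and (5.9) give
$$\alpha^2+\tfrac12c_n|\beta|\le2(w-1)+C\delta^3,$$
which is (4). ∎

### Optimality

Given smooth $z^\circ$ and $y^\circ\perp\mathbb R^4$, project $f_0+\varepsilon(z^\circ\nu+y^\circ)$ radially to $S^n$. Take as new coordinates the primitives of the harmonic forms cohomologous to $d\theta$ and $d\varphi$. They depend smoothly on $\varepsilon$, and in them the metric is conformal to a constant one.

We obtain conformal tori $f_\varepsilon=f_0+\varepsilon h^\circ+O(\varepsilon^2)$ in $C^2$, where $h^\circ$ has normal part $z^\circ\nu+y^\circ$. After a translation of $T$, the tangential coefficients of $h^\circ$ have mean zero. Lemma 5.1 applies with $\eta=O(\varepsilon)$, and $\vartheta=O(\varepsilon^4)$ by (5.7).

Any other normalization has the form $f'=\Phi\circ f_\varepsilon\circ\psi$, with $\Phi$ Möbius. The map $\psi$ is conformal between flat tori, so it is affine. If the matrix $G$ of $f'$ is close to the identity, then $\psi$ is an isometry of the square torus. Such isometries preserve $|\alpha|$ and $|\beta|$.

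*The constants in (4).* The choice $z^\circ=1$, $y^\circ=0$ gives $\alpha^2=\delta^2/\pi^2+O(\delta^3)$.

For $n=3$, take $z^\circ=\cos(\theta+2\varphi)$. For $n\ge4$, take $z^\circ=0$ and $y^\circ=\cos(\theta+\varphi)X$, with $X\perp\mathbb R^4$ a unit vector. These are the equality cases of (5.9), and they give $c_n|b|=\delta^2/\pi^2+O(\delta^3)$.

*The constant in (2).* Take $z^\circ=\cos2\theta$ and $y^\circ=0$. Then $h^\circ=\sin2\theta\,f_{0\theta}+\cos2\theta\,\nu$, and
$$\delta^2=6\pi^2\varepsilon^2+O(\varepsilon^3),\qquad\int_T|D^2(f_\varepsilon-f_0)|^2=27\pi^2\varepsilon^2+O(\varepsilon^3).$$
The ratio of the second quantity to the first tends to $\frac92$. It remains to show that no other normalization $f'$ satisfying (1) does better.

Isometries of the square torus act on $f_0$ by orthogonal maps, so we may assume $\psi=\mathrm{id}$. Write $\Phi=R\circ\Phi_o$ with $R$ orthogonal. By (1), $\langle\Phi_o\circ f_\varepsilon\rangle=O(\varepsilon)$.

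This forces $o\to0$. Indeed, along a subsequence with $|o|\to1$ the mean would tend to a unit vector, and any interior limit balances $f_0$ and so equals $0$. The map $o\mapsto\langle\Phi_o\circ f_0\rangle$ has invertible derivative at $0$, so $o=O(\varepsilon)$.

It follows that $R-\mathrm{Id}$ is $O(\varepsilon)$ on $\mathbb R^4$, and its $4\times4$ block is skew up to $O(\varepsilon^2)$. Therefore, in $C^2$,
$$f'-f_0=\varepsilon h^\circ+(R-\mathrm{Id})f_0+2(o\cdot f_0)f_0+\text{const}+O(\varepsilon^2).$$
Use the frame $f_0,f_{0\theta},f_{0\varphi},\nu$, completed by constant vectors. Up to $O(\varepsilon^2)$, the second and third terms have only frequencies $m\le2$ in this frame, while $h^\circ$ has $m=4$. The operator $\Delta$ has constant coefficients in this frame. By orthogonality,
$$\|\Delta(f'-f_0)\|\ge\varepsilon\|\Delta h^\circ\|-O(\varepsilon^2).$$
This completes the proof of Theorem 1. ∎

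## 6. Proof of Theorem 2

Regard $V$ as a varifold in $\mathbb R^{n+1}$, with weight $\mu$, support $\Sigma$ and mean curvature $\vec H$. Then $\mathcal W(V)=\frac14\int|\vec H|^2d\mu$. We use four known facts.

- **Monotonicity** [KS1, Appendix]. The density $\Theta$ exists everywhere, and $1\le\Theta\le\mathcal W(V)/4\pi$ on $\Sigma$. With Allard's compactness theorem, blow-ups subconverge to stationary integral cones. The supports converge locally in Hausdorff distance.
- **Geodesic nets** [AA]. A stationary integral 1-varifold in a sphere is a finite geodesic net with integer multiplicities.
- **Local regularity** [BZ1, Theorem 1.1]. Given $\psi>0$, there is $\varepsilon>0$ with the following property. Suppose $0\in\Sigma$, $\mu(B_1)\le(1+\varepsilon)\pi$ and $\int_{B_1}|\vec H|^2d\mu\le\varepsilon$. Then there is a $(1+\psi)$-bi-Lipschitz conformal $W^{2,2}$ map from the unit disc into $\Sigma$ whose image contains $\Sigma\cap B_{1-\psi}$.
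- **Global parametrization** [BZ2, Theorem B.4]. If $\Theta\equiv1$ on $\Sigma$, these charts give a conformal $W^{2,2}$ parametrization of $V$ by a closed surface.

**Lemma 6.1.** If $\mathcal W(V)<8\pi$ and $\Sigma$ is a closed topological surface, then $\Theta\equiv1$ on $\Sigma$.

*Proof.* Suppose $1<\Theta(x)<2$, and take a tangent cone at $x$. All its densities are below $2$. So its link has multiplicity one, and its only possible vertices are triple junctions. Without vertices the link would be a union of great circles, and $\Theta(x)$ would be an integer. Hence there is a triple junction.

Blow up the cone at this junction and take a diagonal sequence. We get rescalings $V_j$ of $V$, with supports $\Sigma_j$ and with $\int|\vec H_j|^2\to0$ locally. They converge to a union $\mathbf Y$ of three half-planes of multiplicity one, meeting at $120^\circ$ along a line $\mathbb RX$, where $|X|=1$.

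Define
$$\Pi:\mathbb R^{n+1}\to\mathbb R^2,\qquad\Pi(x)=\big(x\cdot X,\ \operatorname{dist}(x,\mathbb RX)\big).$$
The compact set $\Pi^{-1}(0,1)$ meets $\mathbf Y$ in exactly three points, one on each half-plane.

Apply local regularity in balls of radius $\frac12$ centred at points of $\Sigma_j$ converging to these three points. For large $j$ we obtain three disjoint parametrized discs in $\Sigma_j$. They are open in $\Sigma_j$ by invariance of domain. They cover $\Sigma_j\cap\Pi^{-1}(0,1)$ by Hausdorff convergence.

Along a subsequence, their parametrizations converge uniformly to isometries onto flat discs in $\mathbf Y$ centred at the three points. The map $\Pi$ is an isometry on each flat disc. So, for large $j$, each of the three discs contributes $1$ to the mod 2 degree of $\Pi|_{\Sigma_j}$ at $(0,1)$. The total degree is therefore odd. But a continuous map from a closed surface to $\mathbb R^2$ has mod 2 degree zero, a contradiction. ∎

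We may assume $2\pi^2+\delta_0^2<8\pi$, so $V$ has unit density. If $n=3$ and the genus is positive, [BZ2, Theorem 1.2] now shows that $\Sigma$ is a torus, after decreasing $\delta_0$ once more.

In all cases, the global parametrization and uniformization give a conformal torus $f:T\to\Sigma$ that is a homeomorphism and has $\mathcal W(f)=\mathcal W(V)$. Theorem 1 applies to $f$. ∎

## 7. Proof of Corollary 3

For $\delta\le\delta_0$, use Theorem 1. For $\delta>\delta_0$, it suffices to bound the left side of (1.1) by a constant $C(n,\varepsilon)$. We use two known results.

- Tori in $\mathbb R^n$ with $\mathcal W\le8\pi-\varepsilon$ have conformal classes in a compact subset of moduli space [KL].
- Let $\beta_1^n$ be the infimum of $\mathcal W$ over tori in $\mathbb R^n$. If also $\mathcal W\le\beta_1^n+2\pi-\varepsilon$, then some Möbius image has induced metric $e^{2v}g_{\rm flat}$, with $g_{\rm flat}$ flat of unit area and $|v|\le C(n,\varepsilon)$. This is [KS2] for $n=3,4$ and [S] in general.

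Since $\beta_1^n=2\pi^2$ and $2\pi^2+2\pi>8\pi$, both results apply. Translate this Möbius image so that it passes through the origin. Its diameter is bounded, so inverse stereographic projection gives a conformal torus in $S^n$ with $G$ and $u$ bounded by $C(n,\varepsilon)$. By (2.1), $\|Lf\|^2\le w\|E\|_{L^\infty}$, which bounds $\|f\|_{W^{2,2}}$.

Finally, every rectangular conformal class contains a torus in $S^3$ with $\mathcal W<8\pi$ [DMSS]. Along degenerating classes $a+c\to\infty$ in every parametrization, while $\delta$ stays bounded. So (1.1) fails for $\varepsilon=0$. ∎

## References

[AA] W. K. Allard, F. J. Almgren, *The structure of stationary one dimensional varifolds with positive density*, Invent. Math. 34 (1976).

[BZ1] Y. Bi, J. Zhou, *Bi-Lipschitz regularity of 2-varifolds with the critical Allard condition*, arXiv preprint (2022).

[BZ2] Y. Bi, J. Zhou, *Quantitative stability of the Clifford torus as a Willmore minimizer*, arXiv:2511.19681.

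[DE] A. Douady, C. J. Earle, *Conformally natural extension of homeomorphisms of the circle*, Acta Math. 157 (1986).

[DMSS] A. Dall'Acqua, M. Müller, R. Schätzle, A. Spener, *The Willmore flow of tori of revolution*, arXiv:2005.13500.

[He] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris 270 (1970).

[HN] L. Heller, C. B. Ndiaye, *First explicit constrained Willmore minimizers of non-rectangular conformal class*, arXiv:1710.00533.

[KL] E. Kuwert, Y. Li, *$W^{2,2}$-conformal immersions of a closed Riemann surface into $\mathbb R^n$*, Comm. Anal. Geom. 20 (2012).

[KS1] E. Kuwert, R. Schätzle, *Removability of point singularities of Willmore surfaces*, Ann. of Math. 160 (2004).

[KS2] E. Kuwert, R. Schätzle, *Closed surfaces with bounds on their Willmore energy*, Ann. Sc. Norm. Super. Pisa (5) 11 (2012).

[LLT] Y. Li, Y. Luo, H. Tang, *On the moving frame of a conformal map from 2-disk into $\mathbb R^n$*, Calc. Var. PDE 46 (2013).

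[LY] P. Li, S.-T. Yau, *A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces*, Invent. Math. 69 (1982).

[MN] F. C. Marques, A. Neves, *Min-max theory and the Willmore conjecture*, Ann. of Math. 179 (2014).

[MR] S. Montiel, A. Ros, *Minimal immersions of surfaces by the first eigenfunctions and conformal area*, Invent. Math. 83 (1986).

[NS] C. B. Ndiaye, R. Schätzle, *Explicit conformally constrained Willmore minimizers in arbitrary codimension*, Calc. Var. PDE 51 (2014).

[NW] R. Ni, P. Wang, *The Willmore conjecture for 2-tori in the $n$-sphere*, arXiv:2612.14351.

[S] R. Schätzle, *Estimation of the conformal factor under bounded Willmore energy*, Math. Z. 274 (2013).

[T] P. Topping, *The optimal constant in Wente's $L^\infty$ estimate*, Comment. Math. Helv. 72 (1997).

[Wei] J. L. Weiner, *On a problem of Chen, Willmore, et al.*, Indiana Univ. Math. J. 27 (1978).

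[Wen] H. C. Wente, *An existence theorem for surfaces of constant mean curvature*, J. Math. Anal. Appl. 26 (1969).
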